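# A short proof of the triangle inequalities for Euclidean buildings of rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenstein and Kapovich, and independently Ramos-Cuevas, showed that the weak triangle inequalities characterize the vector-valued side lengths of polygons in a thick Euclidean building of rank two. We give a short proof from basic facts about buildings. The main point is that a single inequality on graph distances survives Tits' free construction and yields semistability by direct computation.

## 1. Introduction

Fix $n,m\ge2$. Let $W$ be the dihedral group of order $2n$, acting on the Euclidean plane $V$. Let $\Delta$ be a closed Weyl chamber, $s_1,s_2$ the reflections in its sides, and $w_0$ the longest element. Put $v^*=-w_0v$, and let $v^+$ be the unique point of $Wv\cap\Delta$. Write $\mu\preceq\nu$ if $\langle\mu,\zeta\rangle\le\langle\nu,\zeta\rangle$ for all $\zeta\in\Delta$.

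In a Euclidean building with Weyl group $W$, put $d_\Delta(x,y)=(y-x)^+$, computed in any apartment containing $x$ and $y$. A *polygon with side lengths* $\lambda_1,\dots,\lambda_m$ is a sequence $x_0,\dots,x_m=x_0$ with $d_\Delta(x_{i-1},x_i)=\lambda_i$.

**Theorem** ([BK, Theorem 1.1], [RC]). *Let $X$ be a thick Euclidean building of rank two with Weyl group $W$, discrete or not. Vectors $\lambda_1,\dots,\lambda_m\in\Delta$ are the side lengths of a polygon in $X$ if and only if*

$$
w(\lambda_i-\lambda_j^*)\preceq\sum_{k\ne i,j}\lambda_k^*
\qquad\text{for all } w\in W \text{ and } i\neq j. \tag{WTI}
$$

Thickness is implicit in the statement in [BK]. It is needed, as $X=V$ shows.

### Earlier proofs

The necessity of (WTI) is known in every rank [KLM1, RC]. I know of two proofs of sufficiency for general $n$. Both rest on the main results of Kapovich, Leeb and Millson [KLM2]: the possible side lengths depend only on $W$, and they are the types of semistable configurations at infinity.

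- Berenstein and Kapovich [BK] enlarge Tits' free construction by attaching "$m$-pods". They develop an intersection calculus for Schubert cycles in the resulting building, and combine it with the Harder–Narasimhan lemma of [KLM1].
- Ramos-Cuevas [RC] studies the critical values of the side-length map through the holonomy of polygons. He then determines which walls in $\Delta^m$ can be crossed by deforming a polygon.

### What is new

The contribution is the proof. Lemmas 2 and 3 produce semistable configurations directly. They replace the $m$-pods, the intersection calculus and the Harder–Narasimhan lemma, and they need no deformation or wall-crossing. Lemmas 4 and 5 turn these configurations into polygons in $X$, so the results of [KLM2] are not needed either. No result of [BK], [RC], [KLM1] or [KLM2] is used.

Several ideas are borrowed. The free construction is due to Tits [T], and its use as a substitute for a flag variety comes from [BK]. Folding a segment into an apartment, closing a polygon by a fixed point, and transferring polygons by thickness are ideas of Kapovich, Leeb and Millson. Lemmas 4 and 5 are versions of results in [KLM2], given short proofs here; see also [Ba].

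## 2. Standard facts

**Euclidean buildings** [KL, Chapter 4]. The building $X$ is a CAT(0) space with a maximal atlas of isometric embeddings $V\to X$, called charts. Their images are the apartments, and any two points lie in one. Changes of chart are restrictions of elements of $\Lambda\rtimes W$, where $\Lambda$ is a group of translations. Hence $d_\Delta(y,x)=d_\Delta(x,y)^*$, and $d_\Delta$ is additive along geodesics. We use two further facts.

**(E1)** Given a point $x$, every geodesic segment can be cut into finitely many pieces, each lying in an apartment with $x$ [KL, Corollary 4.6.8].

**(E2)** If a wall divides an apartment into halves $A^+,A^-$, it bounds a third half-apartment $R$ such that $A^+\cup R$ and $A^-\cup R$ are apartments.

Fact (E2) is thickness. Indeed, the lines parallel to the wall form a product of $\mathbb R$ with a tree, and thickness says that the wall corresponds to a branch point.

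**Generalized polygons** [R, Chapter 3]. A *generalized $n$-gon* is a bipartite graph $B$ with all valences at least $2$, diameter at most $n$, and no cycle shorter than $2n$. These graphs are the spherical buildings of type $W$, not necessarily thick. Their apartments are the $2n$-cycles. Apartments are isometrically embedded, and any two edges lie in one. We write $\operatorname{dist}$ for graph distance.

**Cones.** Give each edge of $B$ length $\pi/n$, and let $Z=\operatorname{Cone}(B)$ be the Euclidean cone. It is a complete CAT(0) space [BH, I.5.9, II.3.14]. It is also a Euclidean building with $\Lambda=0$, thick if $B$ is thick.

Each edge $D$ of $B$ spans a *sector* of $Z$, also denoted $D$, which is a copy of $\Delta$. We write $D(a)$ for its point corresponding to $a\in\Delta$, and call $a$ the *type* of that point. The *Weyl distance* $\delta(D,D')$ is the element $w\in W$ for which some chart $f$ satisfies $D(a)=f(a)$ and $D'(a)=f(wa)$ for all $a\in\Delta$. Thus

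$$
d_\Delta\bigl(D(a),D'(b)\bigr)=(wb-a)^+ . \tag{1}
$$

With $\ell$ the word length, the basic axiom of buildings [AB, §5.1] gives:

**(B)** If $\delta(D,D')=u$ and $\delta(D',D'')=s\in\{s_1,s_2\}$, then $\delta(D,D'')$ is $us$ or $u$. The second case occurs only if $\ell(us)<\ell(u)$, that is, only if the axis of $usu^{-1}$ separates $\Delta$ from $u\Delta$.

For $x,p\in Z$, let $|x|$ be the distance from the tip. Let $\langle x,p\rangle$ be the inner product in any apartment containing both points, so that

$$
d(x,p)^2=|x|^2-2\langle x,p\rangle+|p|^2 .
$$

Every sector lies in an apartment with $p$. Therefore $\langle\cdot,p\rangle$ is linear on each sector and $|p|$-Lipschitz on $Z$.

As in [KLM1, BK], a tuple $p_1,\dots,p_m\in Z$ is called *semistable* if

$$
\sum_i\langle x,p_i\rangle\le0\qquad\text{for all }x\in Z .
$$

By linearity on sectors, it suffices to test this at the vertices of $B$, viewed as unit vectors in $Z$.

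## 3. Necessity

For $\lambda\in\Delta$, let $P(\lambda)$ be the convex hull of $W\lambda$. It is $W$-invariant, and $-P(\lambda)=P(\lambda^*)$. Every $v\in P(\lambda)$ satisfies $v\preceq\lambda$, because $w\lambda\preceq\lambda$ for all $w\in W$.

**Lemma 1.** *For $x,y,z\in X$, both $d_\Delta(x,z)-d_\Delta(x,y)$ and $d_\Delta(y,x)-d_\Delta(z,x)$ lie in $P(\mu)$, where $\mu=d_\Delta(y,z)$. In particular, $d_\Delta$ is continuous.*

*Proof.* By (E1), cut $[y,z]$ into finitely many pieces $[y',z']$, each in an apartment with $x$. Cut further so that $y'-x$ and $z'-x$ lie in a common chamber $w^{-1}\Delta$. Along such a piece, $d_\Delta(x,\cdot)$ changes by $w(z'-y')\in tW\mu$, where $t$ is the piece's fraction of the whole segment. Summing gives the first claim. The second vector is $w_0$ applied to the first. ∎

Now take a polygon and $i\ne j$, with indices modulo $m$. Start with the pair $(x_{i-1},x_i)$. Move its second point forward along the polygon to $x_{j-1}$, and its first point backward to $x_j$. The value of $d_\Delta$ changes from $\lambda_i$ to $\lambda_j^*$, and each side $k\ne i,j$ is traversed once. By Lemma 1,

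$$
\lambda_j^*-\lambda_i\in\sum_{k\ne i,j}P(\lambda_k).
$$

Hence $w(\lambda_i-\lambda_j^*)\in\sum_{k\ne i,j}P(\lambda_k^*)$ for every $w\in W$. This proves (WTI).

## 4. A semistable tuple

**Lemma 2.** *There is a generalized $n$-gon $B$ with edges $C_1,\dots,C_m$ such that every vertex $v$ satisfies*

$$
\sum_{i=1}^m c_i(v)\le n-1,
\qquad\text{where } c_i(v)=\max\{0,\;n-1-\operatorname{dist}(v,C_i)\}. \tag{2}
$$

*Proof.* Start with a cycle of length $2nm$ and $m$ equally spaced edges $C_i$. At each vertex at most one $c_i$ is nonzero, so (2) holds.

Suppose two vertices $u,v$ have distance $n+1$. Join them by a new path of length $n-1$. The graph remains bipartite, and every new cycle has length at least $2n$. A path between old vertices that uses a new edge has length at least $n-1$, so the $c_i$ do not change at old vertices.

Let $z$ be a new vertex, $a$ steps from $u$ and $b$ steps from $v$ along the new path, so $a+b=n-1$. Since $0\le c_i\le n-1$,

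$$
c_i(z)=\max\{0,\;c_i(u)-a,\;c_i(v)-b\}
\le\frac{b}{n-1}\,c_i(u)+\frac{a}{n-1}\,c_i(v).
$$

Summing over $i$ shows that (2) is preserved.

Repeat this operation in rounds. In each round, go through the finitely many pairs of vertices present at its start, and join each pair whose current distance is $n+1$. Let $B$ be the union of the resulting graphs. The distance between any two vertices eventually stabilizes. So $B$ satisfies (2) and has no pair of vertices at distance $n+1$. Being connected, it has diameter at most $n$. All valences are at least $2$, so $B$ is a generalized $n$-gon. ∎

**Lemma 3.** *Let $B$ and the $C_i$ be as in Lemma 2. If (WTI) holds, then the tuple $p_i=C_i(\lambda_i)$ is semistable.*

*Proof.* First, (WTI) implies the ordinary triangle inequalities

$$
|\lambda_i|\le\sum_{k\ne i}|\lambda_k|. \tag{3}
$$

To see this, take $j\neq i$ and $\nu=(\lambda_i-\lambda_j^*)^+$. Pairing $\nu\preceq\sum_{k\ne i,j}\lambda_k^*$ with $\nu\in\Delta$ gives $|\nu|\le\sum_{k\ne i,j}|\lambda_k|$. Since $|\lambda_i|-|\lambda_j|\le|\nu|$, we get (3).

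Fix a vertex $\eta$ of $B$ and put $r_k=\operatorname{dist}(\eta,C_k)$, so $0\le r_k\le n-1$. We must show that $\sum_k\langle\eta,p_k\rangle\le0$.

*Case 1: $r_i+r_j\ge n$ for all $i\ne j$.* Put $\gamma_k=\cos(r_k\pi/n)$. Then $\langle\eta,p_k\rangle\le\gamma_k|\lambda_k|$, and $\gamma_i+\gamma_j\le0$ for $i\ne j$. If no $\gamma_i$ is positive, we are done. If some $\gamma_i>0$, then (3) gives

$$
\sum_k\langle\eta,p_k\rangle\le\gamma_i\Bigl(|\lambda_i|-\sum_{k\ne i}|\lambda_k|\Bigr)\le0 .
$$

*Case 2: $r_i+r_j\le n-1$ for some $i\ne j$.* Then (2) forces $r_i+r_j=n-1$, and $r_k=n-1$ for all $k\ne i,j$.

Applying (2) at the ends of $C_i$ gives $\operatorname{dist}(C_i,C_j)=n-1$. So $C_i$ and $C_j$ are opposite edges of an apartment, and $\eta$ lies on a shortest path between them. The apartment contains this path, because a path of length less than $n$ is determined by its ends.

Let $\zeta\in\Delta$ be the type of $\eta$. In the chart of this apartment with $C_i=\Delta$ and $C_j=-\Delta$, we have $p_i=\lambda_i$, $p_j=-\lambda_j^*$, and $\eta=w^{-1}\zeta$ for some $w\in W$.

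For $k\ne i,j$, take an apartment containing $\eta$ and $C_k$, with the chart in which $C_k=-\Delta$. There $p_k=-\lambda_k^*$, and $r_k=n-1$ means that $\eta\in\Delta$, so $\eta=\zeta$. By (WTI),

$$
\sum_k\langle\eta,p_k\rangle
=\Bigl\langle\zeta,\;w(\lambda_i-\lambda_j^*)-\sum_{k\ne i,j}\lambda_k^*\Bigr\rangle\le0 .
$$

This completes both cases. ∎

## 5. Closing the polygon

**Lemma 4.** *Let $B$ be any generalized $n$-gon. If $Z=\operatorname{Cone}(B)$ contains a semistable tuple $p_1,\dots,p_m$ of types $\lambda_1,\dots,\lambda_m$, then it contains a polygon with these side lengths.*

*Proof.* For $x,p\in Z$, let $x+p$ be the midpoint of $[x,p]$, dilated by $2$ from the tip. This is the vector sum in any apartment containing $x$ and $p$. In particular, $d_\Delta(x,x+p)$ is the type of $p$. By the CAT(0) inequality for midpoints, $x\mapsto x+p$ is $1$-Lipschitz.

Given $x_0$, define $x_i=x_{i-1}+p_i$. For $0<t<1$, the map $x_0\mapsto t\,x_m$ is a contraction of $Z$. Choose $x_0$ to be its fixed point. Put $L=\sum_i|p_i|$. Using $d(x_0,x_{i-1})\le\sum_{j<i}|p_j|$ and then semistability, we get

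$$
\begin{aligned}
|x_m|^2-|x_0|^2
&=\sum_i\bigl(2\langle x_{i-1},p_i\rangle+|p_i|^2\bigr)\\
&\le2\sum_i\langle x_0,p_i\rangle+L^2\;\le\;L^2 .
\end{aligned}
$$

Since $x_0=tx_m$, this says $(1-t^2)|x_m|^2\le L^2$. Therefore

$$
d(x_0,x_m)^2=(1-t)^2|x_m|^2\le(1-t)L^2 . \tag{4}
$$

It remains to remove this small gap. Write $x_i=D_i(a_i)$ with $D_0=D_m$, which is possible because $x_0=tx_m$. Put $w_i=\delta(D_{i-1},D_i)$. By (1), the vector $v_i=w_ia_i-a_{i-1}$ lies in the finite set $W\lambda_i$. So there is a sequence $t\to1$ along which all $w_i$ and $v_i$ are constant. Consider the linear map

$$
T(b_0,\dots,b_m)=(w_1b_1-b_0,\;\dots,\;w_mb_m-b_{m-1},\;b_m-b_0).
$$

By (4), $T(a_0,\dots,a_m)\to(v_1,\dots,v_m,0)$. The set $T(\Delta^{m+1})$ is a finitely generated convex cone, hence closed. Thus $(v_1,\dots,v_m,0)=T(b_0,\dots,b_m)$ for some $b_i\in\Delta$.

Take the sectors $D_i$ belonging to any one $t$ of the sequence. Then $D_m(b_m)=D_0(b_0)$, and by (1) the points $D_i(b_i)$ form the required polygon. ∎

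## 6. Moving the polygon into $X$

**Lemma 5.** *Let $B$ be any generalized $n$-gon. Every polygon in $\operatorname{Cone}(B)$ has the same side lengths as some polygon in $X$.*

*Proof.* We cover the polygon by a closed gallery of sectors, and copy the gallery into $X$.

*Step 1: the gallery.* Write the vertices as $x_i=D_i(a_i)$, with $D_m=D_0$. Call a run of at most $n+1$ consecutive sectors of an apartment a *fan*.

Each side $[x_{i-1},x_i]$ lies in a fan from $D_{i-1}$ to $D_i$. To see this, work in an apartment containing both sectors. If they are not opposite, the fan between them is convex. If they are opposite, take a line through the tip that contains $x_{i-1}$ and lies in $D_{i-1}\cup D_i$. The side lies in a closed half-plane bounded by this line, and hence in one of the two fans.

Concatenating these fans gives sectors $E_0,\dots,E_N=E_0$ with $\sigma_k:=\delta(E_{k-1},E_k)\in\{s_1,s_2\}$.

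*Step 2: copying the gallery.* We construct maps $S_0,\dots,S_N\colon\Delta\to X$ with $S_N=S_0$ such that, for each $k\ge1$, some chart $g$ of $X$ satisfies

$$
S_{k-1}(a)=g(a),\qquad S_k(a)=g(\sigma_ka)\qquad(a\in\Delta). \tag{5}
$$

Put $u_k=\delta(E_0,E_k)$. We will take $S_k(a)=f_k(u_ka)$, where the charts $f_k$ all agree on $\Delta$. Since $u_0=u_N=1$, this ensures $S_N=S_0$.

Choose $f_0$ arbitrarily. Given $f=f_{k-1}$, put $u=u_{k-1}$, $s=\sigma_k$ and $r=usu^{-1}$. The axis of $r$ bounds two closed half-planes, $H^+\supset\Delta$ and $H^-$. By (B), there are two cases.

- If $u_k=us$, take $f_k=f$ and $g=f\circ u$.
- Otherwise $u_k=u$ and $u\Delta\subset H^-$. Let $R$ be a third half-apartment for $f(H^\pm)$, as in (E2). Let $f_k$ be the chart onto $f(H^+)\cup R$ that agrees with $f$ on $H^+$. Let $h$ be the chart onto $f(H^-)\cup R$ that agrees with $f$ on $H^-$. On $H^-$ we have $f_k=h\circ r$, since both are isometries onto $R$ with the same boundary values. Then $g=h\circ u$ satisfies (5), because $g(a)=f(ua)$ and $g(sa)=h(rua)=f_k(ua)$.

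*Step 3: copying the sides.* On each fan define $F(E_k(a))=S_k(a)$. By (5), $F$ is well defined and continuous, and it preserves $d_\Delta$ on each sector and on the union of any two consecutive sectors.

A segment in the fan that misses the tip is therefore mapped to a local geodesic. In a CAT(0) space this is a geodesic [BH, II.1.4]. By additivity, $F$ preserves the $d_\Delta$-length of the segment.

Every other segment in the fan is a limit of such segments. If it ends at the tip, shorten it. If it passes through the tip, the fan contains a half-plane bounded by its line, and we translate it into that half-plane. By continuity of $d_\Delta$, the map $F$ preserves the $d_\Delta$-length of every segment in the fan.

The images of the $m$ sides thus have the same $d_\Delta$-lengths as the sides. They join up because successive fans share a term of the gallery, and they close because $S_N=S_0$. ∎

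**Proof of the Theorem.** Necessity was shown in Section 3. If (WTI) holds, Lemmas 2 and 3 give a semistable tuple of types $\lambda_1,\dots,\lambda_m$ in a cone. Lemma 4 gives a polygon with these side lengths in that cone, and Lemma 5 gives one in $X$. ∎

## 7. Complements

The description of the stability cone in [BK, Corollary 12.2] also follows.

**Corollary.** *Let $Y$ be any thick generalized $n$-gon. Then $\operatorname{Cone}(Y)$ contains a semistable tuple of types $\lambda_1,\dots,\lambda_m$ if and only if (WTI) holds.*

*Proof.* A semistable tuple gives a polygon by Lemma 4, so (WTI) holds.

Conversely, the Theorem gives a polygon $(x_i)$ in $\operatorname{Cone}(Y)$. Put $p_i=x_i-x_{i-1}$, computed in an apartment containing both points. It has type $\lambda_i$. For $|\xi|=1$, the function $-\langle\xi,\cdot\rangle$ is the limit of $d(\cdot,t\xi)-t$ as $t\to\infty$, so it is convex. Since $\tfrac12x_i$ is the midpoint of $[x_{i-1},p_i]$,

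$$
\langle\xi,p_i\rangle\le\langle\xi,x_i\rangle-\langle\xi,x_{i-1}\rangle .
$$

Summing over $i$ gives semistability. ∎

**Remark.** In Lemma 3, condition (2) cannot be weakened to pairwise opposition of the $C_i$. In a projective plane ($n=3$), take three pairwise opposite flags whose points lie on one line $\eta$. Let $p_1,p_2,p_3$ be those points, as unit vectors. Their types are the side lengths of a flat equilateral triangle, so (WTI) holds. However, $\sum_i\langle\eta,p_i\rangle=3/2>0$.

The same example shows that Corollary 9.4(2) in the arXiv version of [BK], which amounts to (2) for all pairwise opposite chambers, needs a general-position hypothesis. Lemma 2 supplies chambers for which it holds.

## References

[AB] P. Abramenko and K. Brown, *Buildings: Theory and Applications*, Springer, 2008.

[Ba] A. Balser, *Polygons with prescribed Gauss map in Hadamard spaces and Euclidean buildings*, arXiv:math/0412050.

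[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BK] A. Berenstein and M. Kapovich, *Stability inequalities and universal Schubert calculus of rank 2*, arXiv:1008.1773. Numbering follows the version of August 2010.

[KL] B. Kleiner and B. Leeb, *Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings*, Publ. Math. IHÉS 86 (1997), 115–197.

[KLM1] M. Kapovich, B. Leeb and J. Millson, *Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity*, J. Differential Geom. 81 (2009), 297–354.

[KLM2] M. Kapovich, B. Leeb and J. Millson, *Polygons in buildings and their refined side lengths*, Geom. Funct. Anal. 19 (2009), 1081–1100.

[R] M. Ronan, *Lectures on Buildings*, Academic Press, 1989.

[RC] C. Ramos-Cuevas, *The generalized triangle inequalities in thick Euclidean buildings of rank 2*, arXiv:1009.1316.

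[T] J. Tits, *Endliche Spiegelungsgruppen, die als Weylgruppen auftreten*, Invent. Math. 43 (1977), 283–295.
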